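\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\title{Covering the ternary cube by counting roots of quadratics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the least number of products of two-element sets needed to cover
$\Z_3^n$. Kuang and Wang proved that $f(n)\le2(3/2)^n-1$ and that $f(n)/(3/2)^n$
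is nondecreasing, with limit in $(1.62227,2]$. We give a simpler proof. Each word
of $\Z_3^n$ is assigned a polynomial of degree one or two over $\F_{2^n}$. One
identity shows that, for each element of the field, the words whose polynomials
vanish there form a cover. The upper bound is the sum of the degrees divided by
the size of the field.
\end{abstract}

\section{Introduction}

Let $n\ge0$ be an integer and write $\Z_3=\{0,1,2\}$. Each word $a\in\Z_3^n$
determines a \emph{binary subcube}
$$
Q_a=\prod_{i=1}^n\bigl(\Z_3\setminus\{a_i\}\bigr),
$$
and every product of $n$ two-element subsets of $\Z_3$ comes from exactly one
word. We call $\cA\subseteq\Z_3^n$ a \emph{cover} if
$\bigcup_{a\in\cA}Q_a=\Z_3^n$, and we write $f(n)$ for the least size of a cover.
The following question is due to Leader (see~\cite{KW}).

\begin{problem}[Leader]
How fast does $f(n)$ grow?
\end{problem}

Comparing volumes shows that $f(n)\ge(3/2)^n$. General results on coverings by
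translates~\cite{BJR} match this only up to a factor of order $n$. Kuang and
Wang~\cite{KW} removed that factor, and in this note we give a simpler proof of
their theorem.

\begin{theorem}[Kuang and Wang]\label{thm:main}
The inequality
$$
f(n)\le2\left(\frac32\right)^n-1
$$
holds for all $n\ge0$. The ratio $f(n)/(3/2)^n$ is nondecreasing in $n$, and its
limit $C_3$ satisfies $1.62227<C_3\le2$.
\end{theorem}

The number $f(n)$ is also the total domination number of the $n$th direct power
of $K_3$, and it has been studied in connection with coverings of tori~\cite{OR}
and skirting sets~\cite{AIMV}. Barnes and Jaffe~\cite{BJ} also obtained the
upper bound $2(3/2)^n$. They point out that earlier computer-assisted work gives
$C_3\ge7/4$, which we do not use.

Both earlier proofs of the upper bound rely on a random graph. Kuang and Wang
prove a parity lemma by showing that a linear system is consistent, and convert
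its solutions into a cover by a case analysis. They then find the expected size
of the cover by a spanning tree argument. Barnes and Jaffe prove a covering lemma
for certain self-dual subspaces of a symplectic space. They construct these
subspaces from graphs with all degrees odd, and analyze a random graph of that
kind. The proof below has no linear system, case analysis or probability
calculation. The covering property follows from the
identity~\eqref{eq:identity}, and the size bound from the fact that a quadratic
has at most two roots.

Several ingredients have precedents. The plan of averaging over a family of covers is that
of~\cite{KW,BJ}, and our covers turn out to be special cases of those
in~\cite{KW} (see Section~\ref{sec:remarks}). The encoding of the three symbols
by the pairs $(0,0),(1,0),(0,1)$ is used by Li~\cite{Li}. Averaging over field
multipliers in place of all matrices is the idea of the Wozencraft
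ensemble~\cite{Massey}. Our sign argument is a relative of the proof that the
shadow of a self-orthogonal additive code contains a word of full
weight~\cite{Rains,RS}. For the lower bound we follow~\cite{OR,KW}, with a shorter
computation.

Here is an outline. In Section~\ref{sec:poly} we attach to each word $a$ a
polynomial $P_a$ over $\F_{2^n}$ and prove that $\{a:P_a(z)=0\}$ is a cover for
every $z$. In Section~\ref{sec:upper} we observe that the degrees of these
polynomials add up to $2\cdot3^n-2^n$, and divide by $2^n$.
Section~\ref{sec:lower} treats monotonicity and the lower bound.

\section{Quadratic polynomials}\label{sec:poly}

Let $n\ge1$, let $K=\F_{2^n}$, and let $\Tr:K\to\F_2$ be the trace. We use only
the textbook facts that $\Tr$ is $\F_2$-linear, that $\Tr(y^2)=\Tr(y)$, and that
the bilinear form $\Tr(uy)$ is nondegenerate~\cite[Section~2.3]{LN}. By
nondegeneracy,
\begin{equation}\label{eq:orth}
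\sum_{u\in K}(-1)^{\Tr(uy)}=0\qquad\text{whenever }y\ne0,
\end{equation}
and we may fix dual bases $e_1,\dots,e_n$ and $e_1^*,\dots,e_n^*$ of $K$ over
$\F_2$, meaning that $\Tr(e_ie_j^*)=\delta_{ij}$.

For $a\in\Z_3^n$, put
$$
s_a=\sum_{i:\,a_i=1}e_i,\qquad
t_a=\sum_{i:\,a_i=2}e_i^*,\qquad
P_a(X)=s_aX^2+X+t_a.
$$
The two index sets are disjoint, so $\Tr(s_at_a)=0$.

\begin{lemma}\label{lem:cover}
For every $z\in K$, the set $\cA_z=\{a\in\Z_3^n:P_a(z)=0\}$ is a cover.
\end{lemma}

\begin{proof}
Fix $x\in\Z_3^n$. Since $x\in Q_a$ if and only if $a\in Q_x$, we need a word
$a\in Q_x$ with $P_a(z)=0$. If there is none, then by~\eqref{eq:orth} the numbers
$$
F(u)=\sum_{a\in Q_x}(-1)^{\Tr(uP_a(z))}\qquad(u\in K)
$$
add up to zero. As $F(0)=2^n$, it is enough to show that $F(u)\ge0$ for every $u$.

Since $\Tr(u^2z^2)=\Tr(uz)$ and $\Tr(s_at_a)=0$, expanding the product on the
right gives
\begin{equation}\label{eq:identity}
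\Tr\bigl(uP_a(z)\bigr)=\Tr\bigl((u+s_a)(uz^2+t_a)\bigr).
\end{equation}
Write $u=\sum_i\alpha_ie_i$ and $uz^2=\sum_i\beta_ie_i^*$ with
$\alpha_i,\beta_i\in\F_2$. The bases are dual, so the right side
of~\eqref{eq:identity} is $\sum_ig_i(a_i)$, where
$$
g_i(c)=(\alpha_i+\one_{c=1})(\beta_i+\one_{c=2})\in\F_2.
$$
Consequently,
$$
F(u)=\prod_{i=1}^n\ \sum_{c\in\Z_3\setminus\{x_i\}}(-1)^{g_i(c)}.
$$
The equation $g_i(c)=1$ determines both $\one_{c=1}$ and $\one_{c=2}$, so it holds
for at most one $c$. Each factor is therefore $0$ or $2$, and $F(u)\ge0$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $n=0$ both sides equal $1$, so let $n\ge1$. The polynomial $P_a$ has degree
one for the $2^n$ words $a\in\{0,2\}^n$, and degree two for all other words. By
Lemma~\ref{lem:cover},
$$
2^nf(n)\le\sum_{z\in K}|\cA_z|
=\sum_{a\in\Z_3^n}\bigl|\{z\in K:P_a(z)=0\}\bigr|
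\le\sum_{a\in\Z_3^n}\deg P_a
=2\cdot3^n-2^n.
$$
Dividing by $2^n$ gives the bound.
\end{proof}

\section{Lower bound}\label{sec:lower}

The remaining assertions come from a known recurrence~\cite{OR,KW}, whose proof
we include.

\begin{lemma}\label{lem:step}
We have $f(n+1)\ge\lceil3f(n)/2\rceil$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Take a smallest cover of $\Z_3^{n+1}$, and let $c$ be a most frequent last symbol
of its words. At most $\frac23f(n+1)$ of the words do not end in $c$, and their
subcubes must contain every point that ends in $c$. Deleting the last symbol of
these words thus gives a cover of $\Z_3^n$. Hence $f(n)\le\frac23f(n+1)$, and
$f(n+1)$ is an integer.
\end{proof}

By Lemma~\ref{lem:step}, the ratio $f(n)/(3/2)^n$ is nondecreasing. It is less
than $2$ by Section~\ref{sec:upper}, so it converges to some $C_3\le2$. Starting
from $f(0)=1$, the same lemma gives the following lower bounds for
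$f(1),\dots,f(30)$, read row by row:
$$
\begin{array}{rrrrrrrrrr}
2&3&5&8&12&18&27&41&62&93\\
140&210&315&473&710&1065&1598&2397&3596&5394\\
8091&12137&18206&27309&40964&61446&92169&138254&207381&311072
\end{array}
$$
Since $(3/2)^{30}<191751.06$, we obtain
$$
C_3\ge\frac{f(30)}{(3/2)^{30}}>\frac{311072}{191751.06}>1.62227,
$$
and Theorem~\ref{thm:main} is proved.

\section{Concluding remarks}\label{sec:remarks}

The sign argument of Lemma~\ref{lem:cover} does not depend on the field, and it
also gives a direct proof that the construction of~\cite{KW} is a cover. Let $M$
be the adjacency matrix over $\F_2$ of a graph on $\{1,\dots,n\}$. For a word $a$,
let $s,t\in\F_2^n$ mark the positions of its $1$s and $2$s. For all $u\in\F_2^n$
we have $u\cdot Mu=0$ and $s\cdot t=0$, and hence
$$
u\cdot(Ms+t)=(u+s)\cdot(Mu+t).
$$
With this in place of~\eqref{eq:identity}, the same argument shows that
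$\{a:Ms=t\}$ is a cover. Up to the names of the symbols, it is the cover that
Kuang and Wang build from the even induced subgraphs. If $M_{ij}=\Tr(z^2e_ie_j)$
for $i\ne j$, then exchanging $0$ and $2$ in the coordinates with $\Tr(ze_i)=1$
turns it into $\cA_z$. The field thus selects a list of at most $2^n$ graphs for
which the average size is read off from the degrees of the $P_a$.

Our count does not say which member of this list is small, and some are not. For
example, $\cA_0=\{0,1\}^n$.

\begin{problem}
For each $n\ge1$, give an explicit basis of $\F_{2^n}$ and an explicit element $z$
such that $|\cA_z|\le2(3/2)^n-1$.
\end{problem}

\end{document}
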